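# Exact constants for the regularity of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\kappa<8$ and $d=1+\kappa/8$. We find the best modulus of continuity that an entire chordal $\mathrm{SLE}_\kappa$ curve can have under reparametrization, including its leading constant. The result holds in the disc and in a class of rough domains. The main step is to prove that the increments of naturally parametrized SLE have an exact large deviation rate. This rate determines the four regularity constants of Holden and Yuan, and it yields their conjectured formula for the dimension of the fast times.

## 1. Introduction

Fix $\kappa\in(0,8)$, and put $d=1+\kappa/8$ and $q=d/(d-1)$. Let $\log^*x=\max(1,\log x)$ and $L(x)=\log^*\log^*(1/x)$, and define
$$\psi(x)=x^dL(x)^{1-d},\qquad \omega(h)=h^{1/d}L(h)^{1/q},\qquad w(h)=h^{1/d}(\log 1/h)^{1/q}.$$

An *arc* of a curve is its restriction to a compact time interval. Write $\Delta(\alpha)$ for the distance between the endpoints of an arc $\alpha$. For an SLE arc, write $\ell(\alpha)$ for its natural length ($d$-dimensional Minkowski content).

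Let $V(\gamma)$ be the supremum of $\sum_i\psi(\Delta(\alpha_i))$ over finite families of arcs of $\gamma$ that do not overlap in time. Let $V^0(\gamma)$ be the limit, as $\delta\downarrow0$, of the same supremum over arcs of duration at most $\delta$. Neither quantity depends on the parametrization.

### Previous results

Werness [W] proved, for $\kappa\le4$, that chordal SLE in the disc has Hölder parametrizations of every order below $1/d$ and of no order above $1/d$. Friz and Tran [FT] obtained the $p$-variation exponent for all $\kappa\neq8$. Zhan [Z2] studied Hölder continuity in the natural parametrization, and Yuan [Y] gave a logarithmic refinement of the variation bound.

The strongest results I know of are those of Holden and Yuan [HY]. Let $\eta:\mathbb R\to\mathbb C$ be two-sided whole-plane $\mathrm{SLE}_\kappa$ in its natural parametrization, with $\eta(0)=0$. They show that there are deterministic $c_0,c_1,c_2,c_3\in(0,\infty)$ such that almost surely, for nontrivial compact intervals $J$,
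$$V^0(\eta|_J)=c_0|J|,\qquad \lim_{\delta\downarrow0}\sup_{\substack{s,t\in J\\0<t-s<\delta}}\frac{|\eta(t)-\eta(s)|}{w(t-s)}=c_1,$$
$$\limsup_{t\downarrow0}\frac{|\eta(t)|}{\omega(t)}=c_2,\qquad \limsup_{t\to\infty}\frac{|\eta(t)|}{t^{1/d}(\log\log t)^{1/q}}=c_3.$$
They also prove, with two different constants, that for large $x$
$$e^{-Cx^q}\le \mathbb P(\operatorname{diam}\eta[0,1]\ge x)\le e^{-cx^q}.\tag{1}$$

For chordal SLE they obtain the variation results in domains with analytic boundary, away from the two endpoints. They expect these results to hold for entire curves in domains whose boundaries are "not too fractal".

Call a time $t$ *$a$-fast* if $\limsup_{h\downarrow0}|\eta(t+h)-\eta(t)|/w(h)\ge a$. Holden and Yuan note that their methods place the dimension of the $a$-fast times between $1/d-Ca^q$ and $1-ca^q$. They conjecture that it equals $1-\mathrm{const}\cdot a^q$.

### New results

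**Theorem 1.** There is $I=I(\kappa)\in(0,\infty)$ such that
$$\lim_{x\to\infty}x^{-q}\log\mathbb P(|\eta(1)|\ge x)=\lim_{x\to\infty}x^{-q}\log\mathbb P(\operatorname{diam}\eta[0,1]\ge x)=-I.$$

Put $A=I^{-1/q}$.

**Theorem 2.** We have $c_0=A^d$ and $c_1=c_2=c_3=A$. Almost surely, for every $a\in(0,A)$ the set of $a$-fast times has Hausdorff dimension $1-Ia^q$. For $a>A$ it is empty.

The next theorem is the sharp form of the main theorem of [W]. Let $f:\mathbb D\to D$ be a conformal map such that
$$\int_{\mathbb D}|f'(z)|^d(1-|z|)^{d-2-\epsilon_0}\,dx\,dy<\infty\quad\text{for some }\epsilon_0>0.\tag{H}$$

**Theorem 3.** Assume (H). Let $\gamma$ be an entire chordal $\mathrm{SLE}_\kappa$ in $D$ between two distinct prime ends, endpoints included. Almost surely:

**(a)** $V(\gamma)<\infty$, and $\gamma$ has a parametrization on $[0,1]$ with $|\gamma(t)-\gamma(s)|\le C\omega(|t-s|)$ for a random $C<\infty$.

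**(b)** $V^0(\alpha)=A^d\ell(\alpha)$ for every arc $\alpha$ of $\gamma$, including $\gamma$ itself.

**(c)** Taking the infimum over all parametrizations $\tilde\gamma$ of $\gamma$ on $[0,1]$,
$$\inf_{\tilde\gamma}\ \lim_{\delta\downarrow0}\ \sup_{0<t-s<\delta}\frac{|\tilde\gamma(t)-\tilde\gamma(s)|}{\omega(t-s)}=A\,\ell(\gamma)^{1/d}.$$
The infimum is not attained.

Condition (H) holds for every Hölder domain whose boundary has upper box dimension less than $d$. This includes the disc and all bounded simply connected Lipschitz domains. Indeed, in a Hölder domain $\operatorname{dist}(f(z),\partial D)\asymp(1-|z|)|f'(z)|\le C(1-|z|)^p$ for some $p>0$. The integral in (H) is then at most $C\int_D\operatorname{dist}(\cdot,\partial D)^{d-2-\epsilon_0/p}$, which is finite for small $\epsilon_0$.

The constant $I$ is characterized by an extremal problem, but is not computed in closed form. Space-filling SLE is not treated.

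**Method.** We maximize the Laplace transform of a crossing time over *all* domains. The maximum is almost submultiplicative, so it has an exact exponential rate (Section 3). We then show that the past of an SLE can imitate any marked domain, with probability bounded below uniformly in the domain (Section 4). Hence SLE itself achieves the extremal rate (Section 5). Sections 6 and 7 deduce Theorems 2 and 3.

## 2. Known inputs

Write $B_r=B(0,r)$. The *speed* of an arc is the scale-invariant quantity
$$\operatorname{sp}(\alpha)=\Delta(\alpha)/\ell(\alpha)^{1/d}.$$

In Sections 2–6, $\gamma$ is chordal SLE in $(\mathbb H,0,\infty)$. Its Loewner maps $g_t:H_t\to\mathbb H$ satisfy $\partial_tg_t=2/(g_t-W_t)$, and its filtration is $(\mathcal F_t)$. Put $\hat f_t(z)=g_t^{-1}(z+W_t)$ and $S_t(z)=\sin\arg(g_t(z)-W_t)$. The Loewner equation gives
$$\partial_t(\operatorname{Im}g_t(z))^2=-4S_t(z)^2.\tag{2}$$

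Besides the results of [HY] stated above, we use the following.

**(S1) Natural length** [LR, Z1]. Natural length is additive and is determined locally by the curve. A conformal map $g$ multiplies it by the density $|g'|^d$. It gives no mass to the times spent on the boundary of the domain.

**(S2) The two-sided curve** [Z1]. The process $\eta$ is self-similar of index $1/d$, and $\eta_t:=\eta(t+\cdot)-\eta(t)$ has the law of $\eta$. Up to a time change, $\eta|_{[0,\infty)}=\varphi\circ\gamma$, where $\varphi:\mathbb H\to\mathbb C$ is a random univalent map independent of $\gamma$. If $\mu$ is the occupation measure of $\eta$, then $\mu(B_r)\overset{\rm law}=r^d\mu(B_1)$. This variable has all moments [Z4, Theorem 1.2].

**(S3) The angle process** [SW, LW, Z1, Z3]. The *angle* of a marked domain $(D,a,b)$ at $z\in D$ is $\pi$ times the harmonic measure from $z$ of the positively oriented boundary arc from $a$ to $b$. Parametrize chordal SLE by minus the logarithm of the conformal radius at $z$. The angle of the remaining domain then solves
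$$d\theta_u=\tfrac{\sqrt\kappa}2\,dB_u+\tfrac{\kappa-4}4\cot\theta_u\,du\tag{3}$$
until it reaches $\{0,\pi\}$. Put $\chi=8/\kappa-1>0$. Weighting by the local martingale $e^{(2-d)u}\sin^\chi\theta_u$ gives radial $\mathrm{SLE}_\kappa(2)$ aimed at $z$.

The curve $\eta|_{[0,\infty)}$ is a whole-plane $\mathrm{SLE}_\kappa(2)$. Parametrized by the logarithm of its capacity, it is the stationary version of this weighted process, with $z=\infty$. Its angle has invariant density proportional to $\sin^{8/\kappa}\theta$. At times $u\ge1$, the transition density is at most a constant times the invariant density. The angle process determines the increments of the driving function.

**(S4) Boundary estimate** [AK]. For real $x\ne0$, we have $\mathbb P(\gamma\text{ meets }\overline{B(x,r)})\le C(r/|x|)^\chi$.

**(S5) Crossings** ([W] for $\kappa\le4$, [KS] for $\kappa<8$). SLE in $(\mathbb D,1,-1)$ satisfies the Aizenman–Burchard hypothesis. That is, it crosses a given annulus of radii $r<R$ at least $n$ times with probability at most $C_n(r/R)^{\lambda_n}$, where $\lambda_n\to\infty$.

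**(S6) Tip spectrum** [JVL]. Let $\beta=\kappa/4-1\in(-1,1)$. Let $\Theta$ be the set of $t\in(0,2]$ such that $|\hat f_t'(iy)|=y^{-\beta+o(1)}$ as $y\downarrow0$. Then $\dim_H\gamma(\Theta)=d$ almost surely.

We also use two deterministic estimates from [JVL, §2.2]. With $v_t(y)=\int_0^y|\hat f_t'(iu)|\,du$, we have $|\gamma(t)-\hat f_t(iy)|\le v_t(y)$. For $s<t$ and $y=\sqrt{t-s}$,
$$|\gamma(t)-\gamma(s)|\le v_s(y)+v_t(y)+C\big(1+y^{-1}\operatorname{osc}_{[s,t]}W\big)^4\,y|\hat f_s'(iy)|.\tag{4}$$

**(S7) Mass transference** [BV]. Let $0<s<1$ and $r_k\to0$. Suppose $\limsup_k(t_k-r_k^s,t_k+r_k^s)$ has full Lebesgue measure in $\mathbb R$. Then $\limsup_k(t_k-r_k,t_k+r_k)$ has Hausdorff dimension at least $s$ in every interval.

We record two consequences. First, by Koebe's distortion theorem, if $g$ is univalent on $\mathbb H$ and $\alpha\subset B(i,\epsilon)$ with $\epsilon$ small, then
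$$\Delta(g\alpha)=(1+O(\epsilon))|g'(i)|\Delta(\alpha),\qquad \operatorname{sp}(g\alpha)=(1+O(\epsilon))\operatorname{sp}(\alpha).\tag{5}$$
The implied constants are absolute.

Second, let $M_\rho=\mu(\overline B_{\rho+\operatorname{diam}\eta[0,2]})$. This has all moments, by (1), (S2) and Cauchy–Schwarz. For every measurable functional $G\ge0$,
$$\mathbb E\int_{\mathbb R}G(\eta_t)\,\mathbf 1\{\eta[t,t+2]\cap\overline B_\rho\ne\emptyset\}\,dt\le\mathbb E[G(\eta)M_\rho].\tag{6}$$
Indeed, the event in the indicator implies $|\eta_t(-t)|\le\rho+\operatorname{diam}\eta_t[0,2]$. Replace $\eta_t$ by $\eta$ inside the expectation and integrate in $t$. This mass transport argument is also used in [Z4].

## 3. The extremal rate

For $R>1$, let $\mathcal C_R$ be the set of triples $(D,a,b)$, where $D\subsetneq\mathbb C$ is a simply connected domain containing $B_R$ and $a,b$ are distinct prime ends. Run chordal SLE in such a domain. For $r<R$, let $\rho_r$ be its hitting time of $\overline B_r$. Let $X(R,r)$ be the natural time spent in $B_R$ before $\rho_r$, with $X(R,r)=\infty$ if $\rho_r=\infty$. Define
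$$u(R)=\sup_{\mathcal C_R}\mathbb E\,e^{-X(R,1)}\in(0,1].$$

**Lemma 4.** The limit $m=\lim_{R\to\infty}-R^{-1}\log u(R)$ exists in $[0,\infty]$.

*Proof.* Let $r\ge1$ and $R-r>1$. Cover $\partial B_r$ by at most $8r$ closed unit discs centred on it. By time $\rho_r$ the curve has hit one of them. For each centre $z$ we have $B(z,R-r)\subset B_R$. Hence, throughout $\mathcal C_R$,
$$\mathbb E\,e^{-X(R,r)}\le 8r\,u(R-r).\tag{7}$$

At time $\rho_r$, either $B_r$ lies in the remaining domain or the curve never enters $B_r$. The domain Markov property therefore gives $u(R+S)\le8S\,u(R)u(S)$ for $R,S>1$. Iterating with $S$ fixed,
$$\liminf_{R\to\infty}-R^{-1}\log u(R)\ge-S^{-1}\log(8S\,u(S)).$$
Now take the limit superior as $S\to\infty$. ∎

Define
$$I=(d-1)(m/d)^q=\frac mq\Big(\frac md\Big)^{1/(d-1)}.$$

The two tails in Theorem 1 can be compared directly. For small $\delta>0$ and any $K<\infty$, there is $n$ such that, for large $x$,
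$$\mathbb P(\operatorname{diam}\eta[0,1]\ge x)\le n^2\,\mathbb P(|\eta(1)|\ge(1-2\delta)x)+e^{-Kx^q}.\tag{8}$$
To see this, divide $[0,1]$ into $n$ equal intervals. By (1) and scaling, the probability that some piece has diameter at least $\delta x$ is at most $n\exp(-c\delta^qn^{q/d}x^q)$. If no piece does, two division points have images at distance at least $(1-2\delta)x$.

**Proposition 5.** We have $m<\infty$ and
$$\limsup_{x\to\infty}x^{-q}\log\mathbb P(\operatorname{diam}\eta[0,1]\ge x)\le-I.$$

*Proof.* Let $\tau_R=\inf\{t\ge0:|\eta(t)|=R\}$. We first show that
$$\limsup_{R\to\infty}R^{-1}\log\mathbb E\,e^{-\tau_R}\le-m.\tag{9}$$

As in [HY], we use the marginal law of $\eta|_{[0,\infty)}$. Condition on this curve until its hull has capacity $1$. The hull contains $0$ and lies in $\overline B_4$. Let $D_0$ be its complement in the Riemann sphere.

By (S3), the continuation up to $\tau_R$ is absolutely continuous with respect to a chordal SLE in $D_0$, restricted to the event that $\infty$ has not yet been separated from the target. The density is at most $R^{2-d}\sin^{-\chi}\theta_0$, and $\mathbb E\sin^{-\chi}\theta_0<\infty$. So it suffices to bound the chordal expectation on this event, uniformly in $D_0$.

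Let $r_j=R^{3/4}+j\sqrt R$ for $0\le j\le n$, where $n\sim\sqrt R$ is maximal with $r_n\le R$. When the curve first hits $\partial B_{r_j}$, the remaining domain contains $B(z_0,\sqrt R)$ for every $z_0\in\partial B_{r_{j+1}}$. Consider the Möbius map
$$T(z)=\Big(1-\frac{\sqrt R}{|z_0|}\Big)^2\,\frac{z_0(z-z_0)}z.$$
It sends the remaining domain into $\mathbb C$, since that domain omits $0$. On $B(z_0,\sqrt R)$ we have $|T'|\le1$. The image of this disc contains $B_S$, where $S=(1-3R^{-1/4})\sqrt R$.

Cover $\partial B_{r_{j+1}}$ by unit discs as in (7), and apply the corresponding maps $T$. The passage from radius $r_j$ to radius $r_{j+1}$ then contributes a conditional factor of at most $8R\,u(S)$. Thus $\mathbb Ee^{-\tau_R}\le CR^{2-d}(8R\,u(S))^n$, and Lemma 4 gives (9).

By (1) and scaling, $\mathbb Ee^{-\tau_R}\ge e^{-R}\,\mathbb P(\tau_R\le R)\ge e^{-C'R}$. Hence $m<\infty$.

For $v>0$, put $R=v^{1/(d-1)}x^q$. By scaling and (9),
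$$\mathbb P(|\eta(1)|\ge x)\le\mathbb P(\tau_R\le vR)\le e^{(v-m+o(1))R}.$$
If $m>0$, take $v=m/d$ and apply (8). If $m=0$, there is nothing to prove. ∎

## 4. SLE imitates every marked domain

Let $\mathcal S$ be the compact family of univalent maps $F:\mathbb D\to\mathbb C$ with $F(0)=0$ and $1\le|F'(0)|\le4$.

**Lemma 6.** Let $0<r<1$ and $0<\epsilon<1$. There are $c>0$ and $T<\infty$ with the following property. Let $F\in\mathcal S$, let $a\ne b$ be points of $\partial\mathbb D$, and let $\theta$ be the angle of $(\mathbb D,a,b)$ at $0$.

Then there are a number $\lambda\in[c,\epsilon]$, a stopping time $\sigma$, and an event in $\mathcal F_\sigma$ of probability at least $c$. On this event $\sigma<\infty$, and there is an $\mathcal F_\sigma$-measurable conformal map $\Phi:(\mathbb D,a,b)\to(H_\sigma,\gamma(\sigma),\infty)$ such that:

1. $|\Phi-i-\lambda F|\le\epsilon\lambda$ on $\overline B_r$;
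2. $|\Phi'/(\lambda F')-1|\le\epsilon$ on $\overline B_r$, and $\Phi(\overline B_r)\subset B(i,\epsilon)$;
3. $S_t(\Phi(0))\ge\min(\frac12,\sin\theta)$ whenever $T\le t\le\sigma$.

*Proof.* Property 2 follows from property 1 with a larger $r$ and a smaller $\epsilon$, by Cauchy's estimate and compactness of $\mathcal S$. We prove properties 1 and 3.

*Step 1: $b=-a$.* Here $\sigma$ will be deterministic and less than $T$. After a rotation, $(a,b)=(1,-1)$. Using a finite net in $\mathcal S$, it suffices to treat a single map $F$. Replacing $F(z)$ by $F(r'z)$ with $r'$ close to $1$, we may assume that $F$ is univalent near $\overline{\mathbb D}$. Choose $\lambda\le\epsilon$ so small that $\Psi=i+\lambda F$ maps $\overline{\mathbb D}$ into $\mathbb H$.

Define a simple curve $\Gamma_n$ as follows. It first joins $0$ to $\Psi(-1)$ by a fixed path in $\mathbb H\setminus\Psi(\overline{\mathbb D})$. It then follows $\Psi(e^{it})$ for $-\pi\le t\le\pi-1/n$. Let $\Psi_n:\mathbb D\to\mathbb H\setminus\Gamma_n$ be conformal, with $\Psi_n(0)=i$ and $\Psi_n(-1)=\infty$.

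We claim that $\Psi_n\to\Psi$ locally uniformly. The map $k_n=\Psi_n^{-1}\circ\Psi$ sends $\mathbb D$ into itself and fixes $0$. By Carathéodory's kernel theorem, $|k_n'(0)|\to1$. By reflection, $k_n$ extends univalently to $\mathbb C\setminus\{e^{it}:\pi-1/n\le t\le\pi\}$, where it omits $-1$ and $\infty$. These extensions form a normal family. Every subsequential limit is a rotation, and by Hurwitz's theorem it omits $-1$ on $\mathbb C\setminus\{-1\}$. It is therefore the identity, which proves the claim.

Fix $n$ with $|\Psi_n-\Psi|\le\epsilon\lambda/2$ on $\overline B_r$. Let $U:[0,t_0]\to\mathbb R$ be the driving function of $\Gamma_n$, and let $f_*$ be its inverse Loewner map at time $t_0$. With $M(z)=i(1-z)/(1+z)$, we have $\Psi_n=f_*(x_0+y_0M)$ for some $x_0\in\mathbb R$ and $y_0>0$.

Take $t_1>t_0$ close to $t_0$. With positive probability, $W$ is as close as we wish to $U$ on $[0,t_0]$, and $W_{t_1}$ is as close as we wish to $x_0$. Inverse Loewner maps depend continuously on the driving function, locally uniformly in $\mathbb H$. Moreover, whatever $W$ does on $[t_0,t_1]$,
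$$|g_{t_0}\circ g_{t_1}^{-1}(z)-z|\le2(t_1-t_0)/\operatorname{Im}z.$$
So $\sigma=t_1$ and $\Phi=\hat f_{t_1}(y_0M)$ satisfy property 1 with positive probability.

*Step 2: general $a,b$.* Fix $r'\in(r,1)$. Choose $\delta>0$ so that every univalent $h:\mathbb D\to\mathbb D$ with $h(0)=0$ and $|h'(0)-1|\le2\delta$ satisfies
$$h(\overline B_r)\subset\overline B_{r'},\qquad \sup_{F\in\mathcal S}\ \sup_{\overline B_r}|F\circ h-F|\le\epsilon/2.$$
This is possible by the Schwarz lemma and normality.

Run SLE in $(\mathbb D,a_0,-a_0)$, where $a_0\in\partial\mathbb D$. Its angle at $0$ solves (3) and starts at $\pi/2$. Near each endpoint, (3) is locally equivalent in law to a multiple of a Bessel process of dimension $3-8/\kappa<2$. So with some probability $p=p(\delta)>0$, the angle reaches $0$ before time $\delta$ and before visiting $3\pi/4$. The symmetric statement holds at $\pi$.

Consequently, **for every** $\theta\in(0,\pi)$, with probability at least $p$ the angle hits $\theta$ before time $\delta$, and its sine stays at least $\min(\frac12,\sin\theta)$ until then.

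At this hitting time there is a conformal map $h$ from $(\mathbb D,a,b)$ onto the remaining marked domain with $h(0)=0$. It satisfies $|h'(0)|\ge e^{-\delta}$. Rotating $a_0$ rotates $h'(0)$. By averaging over $a_0$, we can choose a deterministic $a_0$ for which the event above and $|\arg h'(0)|\le\delta$ hold together with probability at least $p\delta/\pi$.

Apply Step 1 to $(F,a_0,-a_0)$ with parameters $r'$ and $\epsilon/2$, obtaining $\Phi_0$ at time $t_1$. Given $\mathcal F_{t_1}$, the curve $\Phi_0^{-1}(\gamma(t_1+\cdot))$ is an SLE in $(\mathbb D,a_0,-a_0)$. Run it to the hitting time just described, and put $\Phi=\Phi_0\circ h$. Properties 1 and 3 follow, with constants independent of $F,a,b$. ∎

## 5. Fast arcs and the proof of Theorem 1

**Proposition 7.** For every $\epsilon\in(0,1)$ there is $c>0$ such that the following holds for all large $x$. With probability at least $e^{-(I+\epsilon)x^q}$, the curve $\gamma|_{[0,\exp(\epsilon x^q)]}$ has an arc $\alpha\subset B(i,\epsilon)$ with $\Delta(\alpha)\ge c$ and $\operatorname{sp}(\alpha)\ge x$.

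*Proof.* Fix a small $\delta>0$ and an integer $n\ge1/\delta$ with $2m/n<\chi\delta$. Put $v_\pm=m/d\pm\delta$.

By the Markov property at the hitting time of $\overline B_R$, the supremum defining $u(R)$ may be restricted to domains with $\operatorname{dist}(0,\partial D)=R$. For each large $R$, choose such a marked domain with $\mathbb Ee^{-X}\ge u(R)/2$, where $X=X(R,1)$. Then
$$\mathbb Ee^{-X}=e^{-mR+o(R)}.\tag{10}$$

*Step 1: locating $X$.* For $p\in[\frac12,2]$, scaling by $p^{1/d}$ and (7) give
$$\mathbb Ee^{-pX}\le16\,u(p^{1/d}R-2)=e^{-mp^{1/d}R+o(R)}.$$
Hence
$$\mathbb E[e^{-X};X>v_+R]\le e^{((p-1)v_+-mp^{1/d}+o(1))R}\qquad(p<1),$$
$$\mathbb E[e^{-X};X<v_-R]\le e^{((p-1)v_--mp^{1/d}+o(1))R}\qquad(p>1).$$
At $p=1$, the function $(p-1)v_\pm-mp^{1/d}$ has value $-m$ and derivative $\pm\delta$. For suitable $p$ near $1$, both expectations are therefore exponentially smaller than (10).

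*Step 2: controlling the angle.* Let $R_j=jR/n$, and set $\rho_{R_n}=0$. Let $\zeta$ be the first time at which the sine of the angle at $0$ is at most $e^{-\delta R}$. If $\zeta\le\rho_{R_2}<\infty$, then $\rho_{R_j}\le\zeta\le\rho_{R_{j-1}}$ for some $3\le j\le n$.

In that case the domain at time $\zeta$ contains $B_{R_{j-1}}$. So $\overline B_{R_{j-2}}$ lies within hyperbolic distance $C_n$ of $0$. Map the marked domain to $(\mathbb H,0,\infty)$, and let $Z$ be the image of $0$. The image of $\overline B_{R_{j-2}}$ lies within distance $C_n'\operatorname{Im}Z$ of $\operatorname{Re}Z$. By (S4), the conditional probability of hitting it is at most $C_n''e^{-\chi\delta R}$.

Apply the Markov property at $\rho_{R_{j-2}}$ and at $\zeta$, and then use (7). This gives
$$\mathbb E[e^{-X};\rho_{R_j}\le\zeta\le\rho_{R_{j-1}}]\le 8R\,u(R-R_j)\cdot C_n''e^{-\chi\delta R}\cdot u(R_{j-2}),$$
where the factor $8R\,u(R-R_j)$ is omitted if $j=n$. The right side is $\exp(-(m-2m/n+\chi\delta+o(1))R)$, which is again exponentially smaller than (10).

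Let $E=\{v_-R\le X\le v_+R,\ \zeta>\rho_{R_2}\}$. Steps 1 and 2 show that
$$\mathbb P(E)\ge e^{v_-R}\,\mathbb E[e^{-X};E]\ge e^{-(m/q+\delta+o(1))R}.\tag{11}$$
On $E$, let $\alpha_0$ be the arc from the last visit to $\partial B_{R_{n-1}}$ before $\rho_{R_2}$ until $\rho_{R_2}$. Then $\Delta(\alpha_0)\ge(1-3\delta)R$ and $\ell(\alpha_0)\le v_+R$.

*Step 3: transfer to $\gamma$.* Let $F:\mathbb D\to D/R$ be conformal with $F(0)=0$. By the Schwarz lemma and Koebe's theorem, $F\in\mathcal S$ and $F^{-1}(\alpha_0/R)\subset\overline B_{1-1/n}$. Apply Lemma 6 with $r=1-1/n$, with the marked points corresponding to those of $D$, and with a tolerance much smaller than $\delta$ and $\epsilon$. Its constants do not depend on $R$.

On the event of Lemma 6, the curve $RF\circ\Phi^{-1}(\gamma(\sigma+\cdot))$ is conditionally an SLE in our chosen marked domain. If it satisfies $E$, then $\alpha=\Phi\circ F^{-1}(\alpha_0/R)$ is an arc of $\gamma$ in $B(i,\epsilon)$ with
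$$\Delta(\alpha)\ge\lambda/2,\qquad \operatorname{sp}(\alpha)\ge(1-4\delta)\,v_+^{-1/d}R^{1/q}.$$
Moreover, $S_t(\Phi(0))\ge e^{-\delta R}$ from time $T$ until $\alpha$ is completed. Since $\operatorname{Im}\Phi(0)\le2$, equation (2) shows that $\alpha$ is completed by time $T+e^{2\delta R}$.

Take $R=(1-4\delta)^{-q}v_+^{1/(d-1)}x^q$, so that $\operatorname{sp}(\alpha)\ge x$. As $\delta\to0$, we have $(m/q+\delta)R/x^q\to I$ and $\delta R/x^q\to0$. The proposition follows from (11) for small $\delta$. ∎

**Proof of Theorem 1.** Use the coupling in (S2). Choose $K$ so that, with probability at least $\frac12$, we have $|\varphi(i)|\le K$ and $K^{-1}\le|\varphi'(i)|\le K$. Fix a small $\epsilon$, and apply Proposition 7 and (5).

With probability at least $\frac12e^{-(I+\epsilon)x^q}$, the curve $\eta$ has an arc of speed at least $x'=(1-C\epsilon)x$. This arc lies in a fixed disc $\overline B_\rho$, and its displacement $\Delta$ lies in a fixed interval $[c',C']\subset(0,\infty)$.

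Cover $[c',C']$ by finitely many intervals $[\Delta_k,(1+\epsilon)\Delta_k]$. If the displacement is in the $k$th interval, the duration is at most $h_k=((1+\epsilon)\Delta_k/x')^d$. The arc then occurs within $[t,t+(1+\epsilon)h_k]$ for a set of $t$ of measure at least $\epsilon h_k$. For large $x$, (6) and Hölder's inequality give
$$\begin{aligned}\tfrac12e^{-(I+\epsilon)x^q}&\le\sum_k(\epsilon h_k)^{-1}\,\mathbb E\big[M_\rho;\ \operatorname{diam}\eta[0,(1+\epsilon)h_k]\ge\Delta_k\big]\\&\le C_\epsilon x^d\,\mathbb P\big(\operatorname{diam}\eta[0,1]\ge(1+\epsilon)^{-2}x'\big)^{1-\epsilon}.\end{aligned}$$

Let $x\to\infty$ and then $\epsilon\to0$. Together with Proposition 5, this proves the limit for the diameter. The limit for $|\eta(1)|$ follows from (8). Finally, $I>0$ by (1). ∎

## 6. Proof of Theorem 2

### 6.1. Upper bounds

Fix $\epsilon>0$. For $j,k\in\mathbb Z$, let $h_k=(1+\epsilon)^{-k}$ and $J_{k,j}=[j\epsilon h_k,\ j\epsilon h_k+(1+\epsilon)h_k]$. Every interval of length $h\in(h_{k+1},h_k]$ lies in some $J_{k,j}$, and $|J_{k,j}|\le(1+\epsilon)^2h$. By Theorem 1, for large $x$,
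$$\mathbb P\big(\eta|_{J_{k,j}}\text{ has an arc of duration in }(h_{k+1},h_k]\text{ and speed}\ge x\big)\le e^{-(I-C\epsilon)x^q}.\tag{12}$$

First take $x=a(\log 1/h_k)^{1/q}$ with $k\to\infty$. Among the $J_{k,j}$ meeting a given bounded interval, the expected number for which this event occurs is $O(h_k^{-1+(I-C\epsilon)a^q})$. For $a>A$ and small $\epsilon$, this is summable in $k$. So $c_1\le A$, and there are no $a$-fast times for $a>A$.

If $a'>a$, each $a'$-fast time lies in such an interval for infinitely many $k$. Using these intervals as covers, and letting $\epsilon\to0$ and $a\uparrow a'$, we see that for $a'<A$ the $a'$-fast times have dimension at most $1-Ia'^q$.

Next take $x=a(\log|k|)^{1/q}$ with $a>A$. A fixed time belongs to boundedly many $J_{k,j}$ for each $k$, and (12) is summable over $k\in\mathbb Z$ when $\epsilon$ is small. Hence $c_2,c_3\le A$. More precisely, for each fixed $t$, almost surely
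$$\limsup_{J\ni t,\ |J|\to0}\ \Delta(\eta|_J)/\omega(|J|)\le A.\tag{13}$$

### 6.2. The laws of the iterated logarithm

Fix $a<A$ and a small $\epsilon>0$. To treat $c_2$, take $r_n=\exp(-n^{1+\epsilon})$. To treat $c_3$, take $r_n=\exp(n^{1+\epsilon})$. Put $x_n=a(\log n)^{1/q}$ and $t_n=(r_n/x_n)^d$.

Stop $\eta|_{[0,\infty)}$ when its hull has capacity $r_n/n^3$. Let $G_n$ map the exterior of this hull conformally onto $\{|z|>r_n/n^3\}$, with $G_n(z)\sim z$ at infinity. The standard estimates for exterior maps give $|G_n(z)-z|\le Cr_n/n^3$, and $G_n'(z)=1+O(n^{-2})$ for $|z|\ge r_n/(2n^2)$.

Let $\xi_n$ be the image under $G_n$ of the rest of the curve. Let $E_n$ be the event that, before hitting $\partial B_{r_n}$, the curve $\xi_n$ spends natural time at most $t_n$ outside $B_{r_n/n^2}$. For large $n$,
$$\{\tau_{(1+\epsilon)r_n}\le(1-\epsilon)t_n\}\subset E_n\subset\{\tau_{(1-\epsilon)r_n}\le(1+\epsilon)t_n+\mu(B_{2r_n/n^2})\}.\tag{14}$$
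Since $Ia^q<1$, Theorem 1 gives $\mathbb P(E_n)\ge1/n$ for small $\epsilon$ and large $n$.

The event $E_n$ is rotation invariant. So it is determined by the angle process on the interval $[\log(r_n/n^3),\log r_n]$. For large indices, these intervals are at mutual distance at least $1$. By (S3), $\mathbb P(E_n\cap E_k)\le C\,\mathbb P(E_n)\mathbb P(E_k)$ for distinct large $n,k$. The Kochen–Stone lemma shows that, with positive probability, infinitely many $E_n$ occur.

Markov's inequality gives $\mathbb P(\mu(B_{2r_n/n^2})>\epsilon t_n)\le C_\epsilon x_n^dn^{-2d}$, which is summable. By (14), with positive probability $\tau_{(1-\epsilon)r_n}\le(1+2\epsilon)t_n$ infinitely often.

Now $\log|\log t_n|\sim(1+\epsilon)\log n$, and $c_2,c_3$ are deterministic. Hence $c_2,c_3\ge(1-C\epsilon)a$. Therefore $c_2=c_3=A$.

### 6.3. The variation constant

We follow Taylor's argument for Brownian motion [T]. Note that $\psi(a\omega(h))\sim a^dh$ as $h\to0$.

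By stationarity and Fubini's theorem, the law of the iterated logarithm holds with constant $A$ at almost every time. Vitali's covering theorem then gives $c_0\ge A^d$.

For the reverse inequality, let $D_{k,j}=\operatorname{diam}\eta[j2^{-k},(j+2)2^{-k}]$ and
$$Z_k=\sum_{0\le j<2^{k+1}}D_{k,j}^d\,\mathbf 1\{D_{k,j}>K\omega(2^{-k})\},\qquad k\ge0.$$
Fix $K$ large. By (1), scaling and Minkowski's inequality, $\|Z_k\|_2\le C(k+1)^{-2}$.

An interval in $[0,2]$ of length in $(2^{-k-1},2^{-k}]$ lies in one of the intervals defining the $D_{k,j}$. Each of those contains at most four non-overlapping intervals of such length. Also $\psi(x)\le x^d$, and $\psi(K\omega(2^{-k}))\le K'2^{-k-1}$ for a constant $K'$. So any non-overlapping intervals $J_i\subset[0,2]$ of lengths at most $2^{-k_0}$ satisfy
$$\sum_i\psi(\Delta(\eta|_{J_i}))\le K'\sum_i|J_i|+4\sum_{k\ge k_0}Z_k.\tag{15}$$

Fix $\epsilon>0$. By (13) and Fubini's theorem, there are almost surely $\delta>0$ and a set $E\subset[0,2]$ of measure at least $2-\epsilon$ with the following property. Every interval $J$ that meets $E$ and has $|J|\le\delta$ satisfies $\psi(\Delta(\eta|_J))\le(A+\epsilon)^d|J|$.

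In a non-overlapping family, the intervals that miss $E$ have total length at most $\epsilon$. Apply (15) to them and let the mesh tend to zero. This gives $2c_0\le2(A+\epsilon)^d+K'\epsilon$. Hence $c_0=A^d$.

### 6.4. Fast times and the modulus of continuity

**Lemma 8.** Let $0<\nu<1$ and $\epsilon>0$. With probability tending to $1$ as $N\to\infty$, the curve $\eta|_{[0,1]}$ has an arc of duration in $[N^{-1-\epsilon},N^{-1+\epsilon}]$ and speed at least $(\nu I^{-1}\log N)^{1/q}$.

*Proof.* We make almost $N$ successive attempts at the event of Proposition 7. Fix $\nu'\in(\nu,1)$ and a small $\delta>0$. Constants implied in $O(\delta)$ depend only on $\kappa$. With $\beta$ as in (S6), let
$$\Theta_j=\{t\in(0,2]:\ \operatorname{Im}\gamma(t)\ge1/j,\ \ y^{-\beta+\delta}\le|\hat f_t'(iy)|\le y^{-\beta-\delta}\ \text{ for all }y\le1/j\}.$$
Since $d>1$, (S6) shows that almost surely $\dim_H\gamma(\Theta_j)>d-\delta$ for some $j$. By (4) and Lévy's modulus for $W$, the restriction of $\gamma$ to $\Theta_j$ is Hölder of order $(1-\beta-2\delta)/2$. For this $j$,
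$$\dim_H\Theta_j>(d-\delta)(1-\beta-2\delta)/2.\tag{16}$$

Define $y,x,\Lambda$ by
$$y^{d(1-\beta)}=1/N,\qquad x^q=\nu'I^{-1}\log N,\qquad \Lambda=y^2e^{\delta x^q}=y^2N^{O(\delta)}.$$
Call a time $t$ *good* if
$$y^{-\beta+\delta}\le|\hat f_t'(iy)|\le y^{-\beta-\delta},\qquad |\hat f_t(iy)|\le\log N,\qquad \operatorname{Im}\hat f_t(iy)\ge1/\log N.$$
This is a closed, adapted condition. Let $\sigma_1$ be the first good time, and let $\sigma_{k+1}$ be the first good time at or after $\sigma_k+\Lambda$.

For large $N$, every time in $\Theta_j$ is good, because $v_t(y)\to0$ uniformly on $\Theta_j$. Lower box dimension dominates Hausdorff dimension. So by (16), for all large $N$ the set $\Theta_j$ contains $n=\lfloor N^{1-C_1\delta}\rfloor$ points at mutual distances at least $\Lambda$, where $C_1=C_1(\kappa)$. Hence $\mathbb P(\sigma_n\le2)\to1$.

Given $\mathcal F_{\sigma_k}$, on $\{\sigma_k<\infty\}$ the curve
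$$t\mapsto y^{-1}\big(g_{\sigma_k}(\gamma(\sigma_k+y^2t))-W_{\sigma_k}\big)$$
is a standard SLE. Say that attempt $k$ succeeds if this curve satisfies the event of Proposition 7 with parameters $\delta,x$. The outcome is known by time $\sigma_k+\Lambda$. The conditional probability of success is at least $p=N^{-\nu'(1+\delta/I)}$.

The probability that $\sigma_n\le2$ and the first $n$ attempts all fail is therefore at most $(1-p)^n$. This tends to zero if $\delta$ is small.

For a successful attempt, apply (5) to the univalent map $z\mapsto\varphi(\hat f_{\sigma_k}(yz))$. Since $\sigma_k$ is good, Koebe's theorem gives $|\varphi'(\hat f_{\sigma_k}(iy))|=N^{o(1)}$, uniformly in $k$. We obtain an arc of $\eta$ with displacement $N^{-1/d+O(\delta)}$ and speed at least $(1-C\delta)x$.

This arc occurs in $[0,T_*]$, where $T_*<\infty$ is the natural time of $\eta$ corresponding to time $3$ for $\gamma$. Its duration is $N^{-1+O(\delta)}$. The upper bound on the duration follows from its speed, and the lower bound from the modulus of continuity of $\eta$ on $[0,T_*]$.

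Finally, $\mathbb P(T_*\le N^\delta)\to1$. Rescale time by $N^{-\delta}$ using self-similarity, which preserves speeds, and take $\delta$ small. ∎

Fix $0<a<A$ and $0<s<s_1<s_2<1-Ia^q$. Apply Lemma 8 with $N=n^{1-s_2}$, rescaled to the time interval $[0,n^{-s_2}]$. Choose $\nu$ and $\epsilon$ so that
$$\nu(1-s_2)\ge Ia^q(1+\epsilon),\qquad s_1(1+\epsilon)\le s_2.$$
With probability tending to $1$, there are $h\in[n^{-1-\epsilon},n^{-1+\epsilon}]$ and $t\in[0,h^{s_1}]$ such that
$$|\eta(t+h)-\eta(t)|\ge a\,w(h).\tag{17}$$
Almost surely this happens for infinitely many $n$. By stationarity and Fubini's theorem, almost surely almost every $t_0\in\mathbb R$ has the following property: for arbitrarily small $h$, (17) holds for some $t$ with $|t-t_0|\le h^{s_1}$.

For each $k\ge1$, divide $[-k,k]$ into intervals of length $2^{-k}/k$. Mark those that contain a time $t$ satisfying (17) for some $h\in(2^{-k-1},2^{-k}]$. Enlarge each marked interval by raising its radius to the power $s$. Since $s<s_1$, almost every time lies in infinitely many enlarged intervals. By (S7), the set of times in infinitely many marked intervals has dimension at least $s$ in every interval.

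Every such time is $a$-fast. Indeed, moving $t$ by at most $2^{-k}/k$ changes the left side of (17) by $O(w(2^{-k}/k))=o(w(h))$, locally uniformly in $t$.

Letting $s\uparrow1-Ia^q$ gives the dimension formula for fixed $a$. Monotonicity in $a$ gives it simultaneously for all $a\in(0,A)$. The existence of $a$-fast times in every interval also gives $c_1\ge a$, so $c_1=A$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

We use two elementary properties of $\psi$:
$$\psi(ux)\le C_{u_0}u^d\psi(x)\quad(0<u\le u_0),\qquad \lim_{x\downarrow0}\psi(ux)/\psi(x)=u^d.\tag{18}$$
For a set $K$, let $V(\cdot\,;K)$ be the variation computed using only arcs contained in $K$.

**Lemma 9.**

1. Let $\gamma^{a,b}$ be SLE in $(\mathbb D,a,b)$. For each $r<1$, we have $\sup_{a\ne b}\mathbb E\,V(\gamma^{a,b};\overline B_r)<\infty$.
2. For chordal SLE in any simply connected domain $D\subsetneq\mathbb C$, almost surely $V^0(\alpha)=A^d\ell(\alpha)$ for all arcs $\alpha\subset D$.

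*Proof.* (1) Let $Y(\eta)$ be the variation of $\eta|_{[0,2]}$ computed using arcs of duration at most $1$. By (15), $Y\in L^2$. An arc of duration at most $1$ occurs within $[t,t+2]$ for a set of $t$ of measure at least $1$. There are at most $\mu(\overline B_\rho)$ non-overlapping longer arcs in $\overline B_\rho$. So (6) gives
$$\mathbb E\,V(\eta;\overline B_\rho)\le\psi(2\rho)\,\mathbb E\mu(\overline B_\rho)+\mathbb E[YM_\rho]<\infty.$$

Apply Lemma 6 with $F(z)=z$ and a small tolerance, and restrict $\varphi$ as in the proof of Theorem 1. The resulting event has probability bounded below uniformly in $a,b$. Conditionally on it, the preimage under $\varphi\circ\Phi$ of the continuation of $\eta$ is an SLE in $(\mathbb D,a,b)$.

On $\overline B_r$, the map $\varphi\circ\Phi$ is bi-Lipschitz with uniform constants, and its image lies in a fixed disc $\overline B_\rho$. By (18), $\mathbb E\,V(\gamma^{a,b};\overline B_r)\le C\,\mathbb E\,V(\eta;\overline B_\rho)$.

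(2) By Theorem 2 and monotonicity, $V^0(\eta|_J)=A^d|J|$ simultaneously for all compact intervals $J$. By (S2), each arc $\alpha\subset D$ is the image of an arc of $\eta$ under a map $g$ that is conformal near it. Cut that arc into pieces on which $g'$ is almost constant. Since $V^0$ is additive under concatenation, (18) gives
$$V^0(\alpha)=A^d\int|g'(\eta(t))|^d\,dt=A^d\ell(\alpha).\qquad∎$$

Condition (H) is invariant under automorphisms of $\mathbb D$. So we may write $\gamma=f\circ\gamma_0$, where $\gamma_0:[0,1]\to\overline{\mathbb D}$ is SLE from $1$ to $-1$.

### 7.1. Whitney estimates

For $k\ge0$ and $0\le j<2^k$, put
$$z_{k,j}=(1-2^{-k})e^{2\pi ij2^{-k}},\qquad s_{k,j}=2^{-k}|f'(z_{k,j})|,$$
$$U_{k,j}=B(z_{k,j},20\cdot2^{-k}),\qquad e_{k,j}=\operatorname{diam}f(U_{k,j}\cap\mathbb D).$$
Koebe's theorem and (H) give $\sum_js_{k,j}^d\le C2^{-\epsilon_0k}$. Integrating $|f'|$ along radii and along the circle $|z|=1-2^{-k}$ gives
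$$e_{k,j}\le C\sum_{l\ge k}\max\{s_{l,i}:|z_{l,i}-z_{k,j}|\le C2^{-k}\}.$$
For fixed $k$, each pair $(l,i)$ occurs here for boundedly many $j$. By Minkowski's inequality,
$$\Big(\sum_je_{k,j}^d\Big)^{1/d}\le C\sum_{l\ge k}\Big(\sum_is_{l,i}^d\Big)^{1/d}\le C2^{-\epsilon_0k/d}.\tag{19}$$
In particular, $f$ extends continuously to $\overline{\mathbb D}$, so $\gamma$ is a continuous curve.

### 7.2. Finiteness of the variation

Call a nonconstant arc $\alpha$ of $\gamma_0$ an *interior arc* if $2\operatorname{diam}\alpha\le\operatorname{dist}(\alpha,\partial\mathbb D)$, and a *boundary arc* otherwise. We assign each arc to a pair $(k,j)$, and call $k$ its level.

An interior arc lies in a closed hyperbolic disc $Q_{k,j}$ of fixed radius about some $z_{k,j}$. Assign it to such a pair. Map $z_{k,j}$ to $0$ by an automorphism of $\mathbb D$. Koebe's theorem, (18) and Lemma 9(1) give
$$\mathbb E\,V(\gamma;f(Q_{k,j}))\le Cs_{k,j}^d.$$

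A boundary arc with diameter in $(2^{-k},2^{1-k}]$ lies in some $U_{k,j}$. Assign it to such a pair. Let $N_{k,j}$ be the largest number of non-overlapping arcs of $\gamma_0$ in $U_{k,j}$ with diameter greater than $2^{-k}$.

To bound $N_{k,j}$, cover $\overline{\mathbb D}$ by a grid of $O(r_k^{-2})$ discs of radius $r_k=2^{-k(1+\epsilon_0/4)}$. Fix $n$ large. By (S5) and the Borel–Cantelli lemma, almost surely for all large $k$, none of the concentric annuli with radii $r_k$ and $2^{-k-2}$ is crossed $n$ times.

Each $U_{k,j}$ meets $O(2^{\epsilon_0k/2})$ of these discs. Every arc counted by $N_{k,j}$ crosses the annulus of one of them. Hence $N_{k,j}\le C2^{\epsilon_0k/2}$ with a random $C<\infty$. The finitely many remaining levels are covered by uniform continuity of $\gamma_0$.

In any non-overlapping family, the images under $f$ of the arcs of level $k$ therefore contribute at most
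$$b_k=\sum_j\big(V(\gamma;f(Q_{k,j}))+N_{k,j}e_{k,j}^d\big)$$
to the $\psi$-sum. The estimates above and (19) show that $\sum_kb_k<\infty$ almost surely. So $V(\gamma)<\infty$.

### 7.3. Proof of (b)

Fix an arc $\alpha$ of $\gamma$ and a level $k_0$. A family of sufficiently small mesh contains no boundary arc of level at most $k_0$.

The interior arcs of level at most $k_0$ lie in a compact set $K\subset\mathbb D$. The set $\gamma_0^{-1}(K)$ is covered by finitely many disjoint compact time intervals on which $\gamma_0$ stays in $\mathbb D$. Applying Lemma 9(2) to the parts of $\alpha$ in these intervals gives
$$V^0(\alpha)\le A^d\ell(\alpha)+\sum_{k>k_0}b_k.$$
Let $k_0\to\infty$.

For the reverse inequality, exhaust the times at which $\alpha$ is in $D$ by finite unions of compact intervals, and apply Lemma 9(2) and (S1). This proves (b). In particular, $\ell(\gamma)<\infty$.

### 7.4. Optimal parametrizations

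Fix $\delta\in(0,1]$. Let $v(t)$ be the variation of $\gamma|_{[0,t]}$ computed using arcs of duration at most $\delta$. Then
$$\psi(|\gamma(t)-\gamma(s)|)\le v(t)-v(s)\qquad(0\le t-s\le\delta).$$

The function $v$ is continuous. Left continuity follows from continuity of $\gamma$. For right continuity, uniform continuity gives $v(t+h)\le v(t)+V(\gamma|_{[t,t+h]})+o(1)$ as $h\downarrow0$. If $V(\gamma|_{[t,t+h]})$ did not tend to zero, we could choose infinitely many disjoint finite families of arcs to the right of $t$, each with $\psi$-sum above a fixed positive number. This would contradict $V(\gamma)<\infty$.

For $\epsilon>0$, use $(v(t)+\epsilon t)/(v(1)+\epsilon)$ as a new time parameter. The resulting curve satisfies
$$|\tilde\gamma(t)-\tilde\gamma(s)|\le\psi^{-1}\big((v(1)+\epsilon)|t-s|\big)$$
for all sufficiently close $s,t$, and for all $s,t$ when $\delta=1$. Since $\psi^{-1}(Ch)\sim C^{1/d}\omega(h)$ as $h\to0$, taking $\delta=1$ completes (a). Letting $\delta,\epsilon\to0$ shows that the infimum in (c) is at most $V^0(\gamma)^{1/d}=A\ell(\gamma)^{1/d}$.

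Conversely, suppose that the limit in (c) equals $K<\infty$ for some parametrization $\tilde\gamma$. By (b), for all $s<t$,
$$A^d\ell(\tilde\gamma|_{[s,t]})=V^0(\tilde\gamma|_{[s,t]})\le K^d(t-s).$$
So $K\ge A\ell(\gamma)^{1/d}$.

If equality held, additivity would force $\ell(\tilde\gamma|_{[s,t]})=\ell(\gamma)(t-s)$ for all $s<t$. Then $\tilde\gamma$ would be the natural parametrization up to a constant factor. By (S1) and (S2), a short arc of $\tilde\gamma$ inside $D$ would be obtained from an arc of $\eta$ by bi-Lipschitz changes of space and time. Since $c_1>0$ and $w(h)/\omega(h)\to\infty$, this would give $K=\infty$, a contradiction. The infimum is therefore not attained. ∎
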